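\documentclass{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\til}{\widetilde}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pihat}{\widehat{\pi}_1}

\begin{document}

\title{Projective groups that obstruct holomorphic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Mj asked whether every projective group is the fundamental group of
some projective manifold with holomorphically convex universal cover. We answer
this negatively for the algebraic universal cover. There is a projective group
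$G$ such that no compact K\"ahler manifold with fundamental group $G$ has
holomorphically convex algebraic universal cover. For the ordinary universal
cover we prove the same for all compact K\"ahler manifolds of one homotopy type.
Both results come from a rigidity theorem: every projective surface over $\Qbar$
has an abelian branched cover $X$ such that every compact K\"ahler manifold with
fundamental group $\pi_1(X)$ dominates a Galois conjugate of $X$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Following Biswas and Mj \cite{bm}, call a group \emph{holomorphically convex} if
it is the fundamental group of a smooth complex projective variety, of dimension
at least two, whose universal cover is holomorphically convex. These groups, the
projective groups and the K\"ahler groups form three classes
$$
\mathcal{HC}\,\subset\,\mathcal P\,\subset\,\mathcal K .
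$$
Jiang and Li \cite{jl} have recently shown that $\mathcal P=\mathcal K$. The
\emph{group-theoretic Shafarevich conjecture} \cite[Question 2.1]{bm} asks
whether $\mathcal{HC}=\mathcal P$. Linear projective groups lie in
$\mathcal{HC}$ by a theorem of Eyssidieux, Katzarkov, Pantev and Ramachandran
\cite{ekpr}.

The Shafarevich conjecture itself was disproved in \cite{oai}, by a surface
containing a connected union of rational curves that carries an infinite part of
the fundamental group. This does not decide the question of \cite{bm}. Such a
curve is a feature of one variety, while a projective group is shared by
varieties of all dimensions, none of which has an evident reason to contain a
similar curve. Here we show that the group can force the obstruction.

Write $\pihat(M)$ for the profinite completion of $\pi_1(M)$. The
\emph{algebraic universal cover} $M^{\alg}$ is the Galois cover of $M$ defined by
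the kernel of $\pi_1(M)\to\pihat(M)$. It is the universal cover $\til M$ exactly
when $\pi_1(M)$ is residually finite. (See \cite{kollar} for Shafarevich maps
attached to $\pihat$.)

\begin{theorem}[{See Theorem \ref{main}}]\label{intro1}
There is a smooth complex projective surface $X$ with the following properties.
Put $G=\pi_1(X)$, and let $M$ be a compact K\"ahler manifold of any dimension.
\begin{enumerate}
\item If $\pi_1(M)\cong G$, then $M^{\alg}$ is not holomorphically convex.
\item If $M$ is homotopy equivalent to $X$, then $\til M$ is not holomorphically
convex.
\end{enumerate}
\end{theorem}

Part (1) settles the question of \cite{bm} with $M^{\alg}$ in place of $\til M$.
It falls short of the question as posed, because we do not know whether $G$ is
residually finite. The next statement says what would have to happen for the
original question to have a positive answer.

\begin{cor}[{See Corollary \ref{hopf}}]\label{intro2}
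If $G$ is holomorphically convex, then the kernel of $G\to\widehat G$ is
infinite. If $\mathcal{HC}=\mathcal P$, then the fundamental group of some Galois
conjugate of $X$ has an endomorphism with infinite kernel and image of finite
index.
\end{cor}

Most of the paper is devoted to the following rigidity theorem, which is
independent of \cite{oai}. It shows that a single finitely presented group can
remember the equations of an arbitrary surface over $\Qbar$.

\begin{theorem}[{See Theorem \ref{rigid}}]\label{intro3}
Let $Y$ be a smooth projective surface defined over $\Qbar$. There is a smooth
projective surface $X$, whose function field is an abelian extension of $\C(Y)$
of exponent $5$, with the following properties. Let $M$ be a compact K\"ahler
manifold.
\begin{enumerate}
\item If $\pi_1(M)$ is isomorphic to a subgroup of finite index in $\pi_1(X)$,
then there is a dominant meromorphic map from $M$ to a Galois conjugate of $X$.
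\item If $M$ is homotopy equivalent to $X$, then $M$ is bimeromorphic to a Galois
conjugate of $X$.
\end{enumerate}
\end{theorem}

The proofs combine four ingredients:
\begin{enumerate}
\item a finite presentation of the function field of $Y$ using only relations of
the forms $a+b=1$ and $a=bc$, in which every generator is a unit along a
prescribed curve (Section \ref{fields});

\item Hirzebruch's ball quotient \cite{hirz} and the rigidity of harmonic maps
\cite{siu, ct}, which turn each relation $a=bc$ into a property of a homomorphism
onto a lattice in $\mathrm{PU}(2,1)$ (Section \ref{kummer});

\item an argument of Hirshon \cite{hirshon} on endomorphisms with image of finite
index (Section \ref{algcover}); and

\item the surface constructed in \cite{oai} (Section \ref{convex}).
\end{enumerate}

The idea of encoding equations by elementary incidence relations goes back to von
Staudt and Mn\"ev \cite{mnev}. Kapovich and Millson \cite{km} applied it to
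representation varieties, and Vakil \cite{vakil} combined it with abelian covers
to study moduli of surfaces. Theorem \ref{intro3} is also close in spirit to the
reconstruction of function fields of surfaces from Galois groups by Bogomolov and
Tschinkel \cite{bt}. The difference is that we use one discrete group, and that
the competing manifold $M$ is arbitrary. The obstruction to holomorphic convexity
by infinite chains of compact curves is discussed in \cite{lr, bk}.

\section{Preliminaries}

All manifolds are connected.

\subsection{Holomorphic convexity}

A complex manifold is \textbf{holomorphically convex} if each sequence with no
accumulation point is carried to an unbounded sequence by some holomorphic
function. The next two lemmas are standard.

\begin{lemma}\label{proper}
Let $f:A\to A'$ be a proper surjective holomorphic map of complex manifolds. Then
$A$ is holomorphically convex if and only if $A'$ is.
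\end{lemma}

\begin{proof}
A sequence $(a_n)$ in $A$ has an accumulation point if and only if $(f(a_n))$ has
one. If $A'$ is holomorphically convex, pull back functions.

For the converse let $A\to N\to A'$ be the Stein factorization. A holomorphic
function $g$ on $A$ descends to $N$, which is a finite branched cover of $A'$.
The elementary symmetric functions of its values on the fibers extend
holomorphically to $A'$. So $g$ satisfies a monic equation with coefficients in
$\mathcal O(A')$. If $g$ is unbounded on $(a_n)$, one of the coefficients is
unbounded on $(f(a_n))$. Every sequence in $A'$ lifts to $A$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{nori}
Let $X$ be a smooth projective surface, and let $Z\subset X$ be a connected curve
whose components are smooth and rational. If $\pi_1(Z)$ has infinite image in
$\pihat(X)$, then neither $X^{\alg}$ nor $\til X$ is holomorphically convex.
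\end{lemma}

\begin{proof}
In either cover, let $W$ be a connected component of the preimage of $Z$. It is
an infinite cover of $Z$, so it contains a sequence with no accumulation point.
It is also a connected, locally finite union of compact rational curves. Hence
every holomorphic function is constant on $W$.
\end{proof}

\subsection{The algebraic universal cover}\label{algcover}

The following is a profinite version of a theorem of Hirshon \cite{hirshon}.

\begin{lemma}\label{hirshon}
Let $H$ be a topologically finitely generated profinite group. A continuous
endomorphism $\phi$ of $H$ with open image has finite kernel.
\end{lemma}

\begin{proof}
Put $N=\ker\phi$ and $H_n=\phi^n(H)$. Since $\phi$ maps $H_n$ onto $H_{n+1}$,
$$
[H_{n+1}:H_{n+2}]\,=\,[H_n:H_{n+1}(N\cap H_n)]\,\le\,[H_n:H_{n+1}].
$$
So every $H_n$ is open, and these indices are constant for $n$ at least some $m$.
For such $n$ we get $N\cap H_n\subset H_{n+1}$. Therefore
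$N\cap H_m\subset\bigcap_n H_n$.

Let $g\in N\cap H_m$, and let $\pi$ be a continuous homomorphism from $H$ to a
finite group. There are only finitely many continuous homomorphisms from $H$ to
that group, so $\pi\phi^i=\pi\phi^j$ for some $i<j$. Writing $g=\phi^i(y)$, we
find
$$
\pi(g)\,=\,\pi\phi^j(y)\,=\,\pi\phi^{j-i}(g)\,=\,1 .
$$
Thus $N\cap H_m$ is trivial and $N$ is finite.
\end{proof}

A meromorphic map $h:M\dashrightarrow X$ of compact K\"ahler manifolds becomes
holomorphic on a smooth modification of $M$. The modification has the same
fundamental group as $M$, so $h$ induces a homomorphism
$h_*:\pi_1(M)\to\pi_1(X)$.

\begin{prop}\label{descent}
Let $h:M\dashrightarrow X$ be a dominant meromorphic map of compact K\"ahler
manifolds. Then the image of $h_*$ has finite index. Moreover:
\begin{enumerate}
\item If $h_*$ has finite kernel and $\til M$ is holomorphically convex, then so
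is $\til X$.
\item If $\pihat(M)\cong\pihat(X)$, then the map $\pihat(M)\to\pihat(X)$ induced
by $h$ has finite kernel. If in addition $M^{\alg}$ is holomorphically convex,
then so is $X^{\alg}$.
\end{enumerate}
\end{prop}

\begin{proof}
A modification of $M$ induces proper surjective maps on covers. By Lemma
\ref{proper} we may assume that $h$ is holomorphic. Lift $h$ to the cover of $X$
defined by the image of $h_*$. The image of the lift is a compact analytic set
with nonempty interior, so this cover is compact. This proves the first
assertion. The first assertion of (2) now follows from Lemma \ref{hirshon}.

In case (1) lift $h$ to $\til M\to\til X$, and in case (2) lift it to
$M^{\alg}\to X^{\alg}$. The lift is equivariant for a homomorphism of deck groups
with finite kernel. Since $M$ is compact, the lift is proper. Its image is
analytic and has nonempty interior, so it is surjective. Apply Lemma
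\ref{proper}.
\end{proof}

\subsection{Hirzebruch's surface and harmonic maps}\label{hirzsec}

Let $F$ be the Fermat quintic, with affine equation $\xi^5+\eta^5=1$. It has
genus six. The function $\lambda=\xi^5$ is a Galois cover $F\to\mathbb P^1$, and
the automorphism exchanging $\xi$ and $\eta$ carries $\lambda$ to $1-\lambda$.

Consider the field
\begin{equation}\label{B}
\C(s,t)\Big(\sqrt[5]{s},\ \sqrt[5]{1-s},\ \sqrt[5]{t},\ \sqrt[5]{1-t},\
\sqrt[5]{1-s/t}\Big).
\end{equation}
It is the function field of the Kummer cover of $\mathbb P^2$ of degree $5^5$
branched along the complete quadrilateral.

\begin{theorem}[\cite{hirz}]\label{ball}
The field \eqref{B} is the function field of a smooth projective surface $B$
whose universal cover is the unit ball in $\C^2$.
\end{theorem}

Neither $B$ nor $F$ contains a rational curve. So a rational map from a smooth
surface to either of them is a morphism. In particular there are surjective
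morphisms $f_1,f_2,f_3:B\to F$ with
\begin{equation}\label{three}
\lambda\circ f_1=s,\qquad \lambda\circ f_2=t,\qquad \lambda\circ f_3=s/t .
\end{equation}

We call a map \textbf{$\pm$holomorphic} if it is holomorphic or antiholomorphic.
We need the following results. Here $M$ is a compact K\"ahler manifold, and $B$
and $F$ carry their locally symmetric metrics.

\begin{theorem}\label{harmonic}
\ \begin{enumerate}
\item \textup{(Eells--Sampson \cite{es})} Every continuous map $M\to B$ is
homotopic to a harmonic map.
\item \textup{(Siu \cite{siu}, Carlson--Toledo \cite[Section 7]{ct})} A harmonic
map $M\to B$ of real rank at least three at some point is $\pm$holomorphic. A
harmonic map $M\to B$ of real rank at most two everywhere factors through a
point, a circle or a compact Riemann surface.
\item \textup{(Hartman \cite{hartman})} Two homotopic nonconstant
$\pm$holomorphic maps $M\to F$ are equal.
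\end{enumerate}
\end{theorem}

Statement (3) is a case of Hartman's uniqueness theorem, since such maps are
harmonic and their image is neither a point nor a closed geodesic.

\begin{prop}\label{transfer}
Let $p:X\to B$ be a surjective morphism from a smooth projective surface. Let $M$
be a compact K\"ahler manifold, and let $\theta$ be an isomorphism of $\pi_1(M)$
onto a subgroup of finite index in $\pi_1(X)$. Then $p_*\circ\theta$ is induced,
up to conjugation, by a surjective $\pm$holomorphic map $p^M:M\to B$.
\end{prop}

\begin{proof}
As $B$ is aspherical, $p_*\circ\theta$ is induced by a harmonic map $p^M$. Let
$X_0\to X$ be the finite cover defined by the image of $\theta$. The map
$X_0\to B$ has positive degree, so $H^4(B,\Q)\to H^4(X_0,\Q)$ is nonzero. This
map factors through $H^4(\pi_1(X_0),\Q)$. Hence $p_*\circ\theta$ does not factor
through a group with vanishing fourth rational cohomology.

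By Theorem \ref{harmonic}(2), the map $p^M$ has rank at least three somewhere and
is $\pm$holomorphic. Its rank is then four at a general point, so it is
surjective.
\end{proof}

\section{Presentations of function fields}\label{fields}

Throughout this section $K$ is a finitely generated field of transcendence degree
two over $\Q$, and $k$ is the algebraic closure of $\Q$ in $K$. Elements of $k$
are called \textbf{constants}. Two elements $a,b\in K$ are algebraically
independent if and only if $da\wedge db\ne0$ in $\Omega^2_{K/\Q}$. We then simply
call them \textbf{independent}.

Fix $x_0,\dots,x_n\in K$ that generate $K$ over $k$ and generate a proper ideal
of $k[x_0,\dots,x_n]$. This ideal is maximal, with residue field $k$. Let $R$ be
the localization of $k[x_0,\dots,x_n]$ at it, and write $r\mapsto\bar r$ for the
residue map $R\to k$. Adding $2$ and $3$ to two independent elements among the
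$x_i$, we obtain
$$
x,\,y\in R\quad\text{independent, with}\quad \bar x=2,\ \ \bar y=3 .
$$

\subsection{Triples}

\begin{defn}
An element $a\in R$ is \textbf{admissible} if it is nonconstant and
$\bar a\ne0,1$. A \textbf{triple} is a sequence $(a,b,c)$ of admissible elements
such that $a=bc$ and $b,c$ are independent.

For a set $\Sigma$ of triples, let $E(\Sigma)$ consist of the elements $e$ and
$1-e$, where $e$ runs over the entries of the members of $\Sigma$. A
\textbf{realization} of $\Sigma$ in a commutative ring $A$ is a function
$\iota:E(\Sigma)\to A^\times$ such that
\begin{equation}\label{rel}
\iota(1-e)=1-\iota(e)\ \ \text{for }e\in E(\Sigma),\qquad
\iota(a)=\iota(b)\,\iota(c)\ \ \text{for }(a,b,c)\in\Sigma .
\end{equation}
\end{defn}

If $a=bc$ in $K^\times$ and two of $a,b,c$ are independent, then any two are. So
a solution of $a=bc$ in $R^\times$ is a triple as soon as two of its entries are
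independent and no entry has residue $1$.

The aim of this section is the following.

\begin{prop}\label{presentation}
There is a finite set $\Sigma$ of triples, containing $(xy,x,y)$, with the
following property. Let $\iota$ be a realization of $\Sigma$ in a field $L$ of
characteristic zero, such that $\iota(x)$ and $\iota(y)$ are algebraically
independent over $\Q$. Then $\iota$ extends to an embedding of fields $K\to L$.
\end{prop}

It matters that the embedding agrees with $\iota$ on \emph{all} of $E(\Sigma)$.
In other words, the auxiliary elements of the presentation have no free
parameters. For this reason all our generic elements will be monomials in $x$ and
$y$.

A \textbf{monomial} is an element $x^iy^j$ with $(i,j)\in\Z^2$. A property holds
for \textbf{almost all} monomials if the exceptional exponents lie on finitely
many affine lines in $\Q^2$. Finitely many such properties can always be
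satisfied at once.

\begin{lemma}\label{generic}
Fix $u\in R^\times$, $\rho\in k$, a nonconstant $w\in K$, and distinct
$r,r'\in K$. For almost all monomials $t$:
\begin{enumerate}
\item $\overline{ut}\ne\rho$;
\item $ut$ and $w$ are independent;
\item $(t-r)/(t-r')$ is defined and nonconstant.
\end{enumerate}
In particular $ut$ is admissible for almost all monomials $t$, and every
admissible element is an entry of a triple.
\end{lemma}

\begin{proof}
The residues $2^i3^j$ are distinct, which gives (1). For (2), the form
$$
d\log(ut)\wedge dw\,=\,d\log u\wedge dw+i\,d\log x\wedge dw+j\,d\log y\wedge dw
$$
is a nonconstant affine function of $(i,j)$. If (3) fails, then $t\in kr+kr'$.
Monomials are linearly independent over $k$, so this happens for at most two of
them. Finally, if $a$ is admissible, then $(at,a,t)$ is a triple for almost all
monomials $t$.
\end{proof}

\subsection{Generation}

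Choose finitely many generators $r$ of $k[x_0,\dots,x_n]$ as a $\Q$-algebra. For
each of them, $r+mx$ is admissible for all but finitely many integers $m$. We
thus find a finite set $S_0$ of admissible elements, containing $x$ and $y$, such
that
\begin{equation}\label{loc}
R\,=\,\big\{\,P/Q\ :\ P,\,Q\in\Z[S_0],\ Q\in R^\times\,\big\}.
\end{equation}

For a set $\Sigma$ of triples, let $S(\Sigma)$ be the smallest set containing
$S_0$ and closed under the following two rules:
\begin{itemize}
\item if it contains $e$, it contains $1-e$;
\item if it contains two entries of a member of $\Sigma$, it contains the third.
\end{itemize}

\begin{lemma}\label{generation}
If $\Sigma$ is the set of all triples, then $S=S(\Sigma)$ is the set of all
admissible elements.
\end{lemma}

\begin{proof}
All elements of $S$ are admissible, and so is every monomial other than $1$. If a
monomial $t\in S$ is not a power of $x$, the second rule gives $tx^{\pm1}\in S$.
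The same holds with $y$ in place of $x$. Starting from $y$ we obtain all $x^iy$,
then all $x^iy^j$ with $i\ne0$, and then all $y^j$ with $j\ne0$. So $S$ contains
every monomial other than $1$.

Let $U\subset R^\times$ be the subgroup generated by $S$.

\medskip\noindent
\emph{Step 1: every admissible $u\in U$ lies in $S$.} Write
$u=a_1^{\epsilon_1}\cdots a_m^{\epsilon_m}$ with $a_j\in S$ and
$\epsilon_j=\pm1$. For a monomial $t$ put
$t_j=t\,a_1^{\epsilon_1}\cdots a_j^{\epsilon_j}$, so that $t_0=t$ and $t_m=tu$.
By Lemma \ref{generic} we can choose $t$ so that every $t_j$ is admissible,
$t_{j-1}$ and $a_j$ are independent for each $j$, and $t$ and $u$ are
independent. Then $t_{j-1},t_j,a_j$ are the entries of a triple, in some order.
By induction $tu\in S$. The triple $(tu,t,u)$ now gives $u\in S$.

\medskip\noindent
\emph{Step 2: if $u,v\in U$ and $u-v\in R^\times$, then $u-v\in U$.} Suppose
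first that $v/u$ is nonconstant. Then it is admissible, so $v/u\in S$ by Step 1.
Hence $u-v=u(1-v/u)\in U$.

In general, choose a monomial $t$ such that
\begin{equation}\label{choice}
u-t,\ v-t\in R^\times,\qquad\text{and}\qquad
\frac tu,\ \ \frac tv,\ \ \frac{v-t}{u-t}\ \text{ are nonconstant}.
\end{equation}
Apply the first case to the pairs $(u,t)$, $(v,t)$ and $(u-t,v-t)$, in this
order.

\medskip\noindent
\emph{Step 3: $U=R^\times$.} Let $R'$ be the set of differences $u-v$ with
$u,v\in U$. If $r=u-v$, then for almost all monomials $t$ both $v-t$ and
$r+t=u-(v-t)$ are units. They lie in $U$ by Step 2. So for $r,r'\in R'$ we have
$r-r'=(r+t)-(r'+t)\in R'$, and $R'$ is an additive subgroup. It contains $U$,
because $u=t-(t-u)$ for a suitable monomial $t$. It is stable under
multiplication by $U$. Hence $R'$ is a subring, and it contains $\Z[S_0]$.

By Step 2 we have $R'\cap R^\times=U$. By \eqref{loc}, every unit of $R$ is a
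quotient of two elements of $R'\cap R^\times$. Thus $U=R^\times$, and Step 1
finishes the proof.
\end{proof}

\subsection{Relations}

The next lemma is an argument of ``group chunk'' type.

\begin{lemma}\label{chunk}
Every realization $\iota$ of the set of all triples in a commutative ring $A$
extends to a ring homomorphism $R\to A$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, $\iota$ is defined on all admissible elements.

\medskip\noindent
\emph{Step 1: extension to $R^\times$.} For $u\in R^\times$, choose $t\in R$ such
that $t$ and $ut$ are admissible, and put
$$
\chi(u)\,=\,\iota(ut)/\iota(t).
$$
For almost all monomials $t'$, both $(t,\,t',\,t/t')$ and $(ut,\,ut',\,t/t')$ are
triples. Then $\iota(ut)/\iota(t)=\iota(ut')/\iota(t')$. Any two choices of $t$
can be compared with the same $t'$, so $\chi(u)$ is well defined.

Choosing $t$ with $t$, $vt$ and $uvt$ admissible gives $\chi(uv)=\chi(u)\chi(v)$.
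If $a$ is admissible, a triple $(at,a,t)$ gives $\chi(a)=\iota(a)$.

\medskip\noindent
\emph{Step 2: if $u$, $v$ and $u-v$ are units, then
$\chi(u-v)=\chi(u)-\chi(v)$.} If $v/u$ is nonconstant, it is admissible, and we
multiply the identity $\iota(1-v/u)=1-\iota(v/u)$ by $\chi(u)$. In general,
choose $t$ as in \eqref{choice}. Three applications of the first case give
$$
\chi(u-v)\,=\,\chi(u-t)-\chi(v-t)\,=\,\chi(u)-\chi(v).
$$

\medskip\noindent
\emph{Step 3: extension to $R$.} For $r\in R$, choose a unit $t$ such that $r+t$
is a unit, and put
$$
\phi(r)\,=\,\chi(r+t)-\chi(t).
$$
If $t'$ is another choice and $t-t'$ is a unit, Step 2 gives
$$
\chi(r+t)-\chi(r+t')\,=\,\chi(t-t')\,=\,\chi(t)-\chi(t').
$$
As $k$ is infinite, any two choices can be compared in this way with a third. So
$\phi$ is well defined.

Choosing $t$ with $t$, $r'+t$ and $r+r'+t$ units gives
$\phi(r+r')=\phi(r)+\phi(r')$. By Step 2, $\phi=\chi$ on $R^\times$. Using $ut$
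in place of $t$ shows that $\phi(ur)=\chi(u)\phi(r)$ for $u\in R^\times$. Every
element of $R$ is a difference of two units, so $\phi$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{presentation}]
For a finite set $\Sigma$ of triples, let $A_\Sigma$ be the commutative ring with
invertible generators $[e]$, for $e\in E(\Sigma)$, and relations \eqref{rel}. A
realization of $\Sigma$ in $A$ is the same as a homomorphism $A_\Sigma\to A$.

The direct limit $A_\infty$ of the $A_\Sigma$ carries a tautological realization
of the set of all triples. By Lemma \ref{chunk} there is a homomorphism
$\Z[S_0]\to A_\infty$ with $e\mapsto[e]$ for $e\in S_0$. The ring $\Z[S_0]$ is
finitely presented. So this homomorphism is already defined at a finite stage.
That is, there is a finite set $\Sigma_1$, with $S_0\subset E(\Sigma_1)$ and
$(xy,x,y)\in\Sigma_1$, and a homomorphism
$$
\Z[S_0]\longrightarrow A_{\Sigma_1},\qquad e\longmapsto[e]\quad(e\in S_0).
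$$

By Lemma \ref{generation}, each element of $E(\Sigma_1)$ is obtained from $S_0$
by finitely many applications of the two rules. Fix one such derivation for each
element, and let $\Sigma$ consist of $\Sigma_1$ and the triples used in these
derivations. All three entries of a triple used in a derivation are themselves
obtained in that derivation. Hence $E(\Sigma)=S(\Sigma)$.

Now let $\iota$ be as in the proposition. It gives a homomorphism
$\phi:\Z[S_0]\to L$ that agrees with $\iota$ on $S_0$. The domain $\Q[S_0]$ has
transcendence degree two, and so does its image in $L$. Therefore $\phi$ is
injective, and it extends to an embedding $K\to L$.

The elements of $E(\Sigma)$ on which $\phi$ and $\iota$ agree form a set that
contains $S_0$. By \eqref{rel}, this set is closed under the two rules. So it is
all of $S(\Sigma)=E(\Sigma)$.
\end{proof}

\section{Rigidity of Kummer covers}\label{kummer}

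Keep the notation of Section \ref{fields}. Fix $\Sigma$ as in Proposition
\ref{presentation}, and put $E=E(\Sigma)$.

For an embedding $\sigma:k\to\C$, let $K_\sigma$ be the field of fractions of
$K\otimes_{k,\sigma}\C$. This ring is a domain, because $k$ is algebraically
closed in $K$. Let $X_\sigma$ be a smooth complex projective surface whose
function field is
\begin{equation}\label{X}
\C(X_\sigma)\,=\,K_\sigma\big(\sqrt[5]{e}\ :\ e\in E\big).
\end{equation}
The choice of model affects neither the fundamental group nor, by Lemma
\ref{proper}, the holomorphic convexity of the covers we consider.

Up to birational equivalence, the finitely many surfaces $X_\sigma$ are the
conjugates of any one of them under $\mathrm{Aut}(\C)$. In particular the degree
$$
D\,=\,[\C(X_\sigma):\C(x,y)]
$$
does not depend on $\sigma$. The profinite completion of the fundamental group is
the \'etale fundamental group \cite[Exp.~XII]{sga1}. So the groups
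$\pihat(X_\sigma)$ are all isomorphic.

\begin{theorem}\label{rigid}
Let $X=X_\tau$ for an embedding $\tau:k\to\C$. Let $M$ be a compact K\"ahler
manifold, and let $\theta$ be an isomorphism of $\pi_1(M)$ onto a subgroup of
finite index in $\pi_1(X)$. Then there are an embedding $\sigma:k\to\C$ and a
dominant meromorphic map
$$
h:M\dashrightarrow X_\sigma .
$$
If $\theta$ is induced by a homotopy equivalence $M\to X$, then $h$ is
bimeromorphic.
\end{theorem}

\begin{proof}
Let $\C(M)$ be the field of meromorphic functions on $M$. We construct a
realization of $\Sigma$ in $\C(M)$.

\medskip\noindent
\emph{Step 1: maps from $X$.} For $e\in E$, both $e$ and $1-e$ are fifth powers
in $\C(X)$. So there is a morphism $q_e:X\to F$ with $\lambda\circ q_e=e$. It is
unique up to a deck transformation of $\lambda$. We fix one for each $e$.

Let $(a,b,c)\in\Sigma$. The functions $a$ and $b$ are algebraically independent
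over $\C$. The five functions $a$, $1-a$, $b$, $1-b$ and $1-a/b=1-c$ all belong
to $E$. By \eqref{B} there is a surjective morphism $p:X\to B$ with
$s\circ p=a$ and $t\circ p=b$. By \eqref{three},
\begin{equation}\label{compat}
q_a=\delta_1\circ f_1\circ p,\qquad
q_b=\delta_2\circ f_2\circ p,\qquad
q_c=\delta_3\circ f_3\circ p
\end{equation}
for some deck transformations $\delta_1,\delta_2,\delta_3$ of $\lambda$.
Similarly, for each $e\in E$,
\begin{equation}\label{swap}
q_{1-e}=\epsilon\circ q_e
\end{equation}
for an automorphism $\epsilon$ of $F$ with $\lambda\circ\epsilon=1-\lambda$.

\medskip\noindent
\emph{Step 2: maps from $M$.} For each triple in $\Sigma$, let $p^M:M\to B$ be
the surjective $\pm$holomorphic map given by Proposition \ref{transfer}. By
\eqref{compat} and \eqref{swap}, for every $e\in E$ the homomorphism
$(q_e)_*\circ\theta$ is induced, up to conjugation, by a nonconstant
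$\pm$holomorphic map
$$
q_e^M:M\longrightarrow F .
$$
Since $F$ is aspherical, Theorem \ref{harmonic}(3) shows that $q_e^M$ is unique.
In particular, it does not depend on the triple used to produce it. By
uniqueness, \eqref{compat} and \eqref{swap} remain true with $p^M$ and $q_e^M$ in
place of $p$ and $q_e$.

\medskip\noindent
\emph{Step 3: the realization.} Define a nonconstant meromorphic function on $M$
by
$$
\iota(e)\,=\,
\begin{cases}
\ \lambda\circ q_e^M & \text{if $q_e^M$ is holomorphic},\\[2pt]
\ \overline{\lambda\circ q_e^M} & \text{if $q_e^M$ is antiholomorphic},
\end{cases}
$$
where the bar now denotes complex conjugation. Since $\lambda=\xi^5$, each
$\iota(e)$ is a fifth power in $\C(M)$. Equation \eqref{swap} gives
$\iota(1-e)=1-\iota(e)$.

For $(a,b,c)\in\Sigma$, the maps $q_a^M$, $q_b^M$, $q_c^M$ are all holomorphic or
all antiholomorphic, according to the type of $p^M$. So
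$(\iota(a),\iota(b),\iota(c))$ equals $(s,\,t,\,s/t)\circ p^M$ or its complex
conjugate. In both cases $\iota(a)=\iota(b)\iota(c)$. Thus $\iota$ is a
realization of $\Sigma$.

As $p^M$ is surjective, $\iota(a)$ and $\iota(b)$ are algebraically independent
over $\C$. For the triple $(xy,x,y)$, this shows that $\iota(x)$ and $\iota(y)$
are algebraically independent over $\C$.

\medskip\noindent
\emph{Step 4: the map $h$.} By Proposition \ref{presentation}, $\iota$ extends to
an embedding $\phi:K\to\C(M)$. Elements of $\phi(k)$ are algebraic over $\Q$, so
they are constant functions. Hence $\phi$ restricts to an embedding
$\sigma:k\to\C$.

The resulting $\C$-algebra homomorphism $K\otimes_{k,\sigma}\C\to\C(M)$ is
injective. Indeed, its source is a domain of transcendence degree two over $\C$,
and its image contains $\iota(x)$ and $\iota(y)$. So it extends to $K_\sigma$.

For every $e\in E$, the polynomial $T^5-\phi(e)=T^5-\iota(e)$ splits over
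$\C(M)$. By \eqref{X}, the embedding therefore extends to $\C(X_\sigma)$. An
embedding $\C(X_\sigma)\to\C(M)$ over $\C$ is the pullback by a dominant
meromorphic map $h:M\dashrightarrow X_\sigma$.

\medskip\noindent
\emph{Step 5: the degree.} Suppose that $\theta$ is induced by a homotopy
equivalence $g:M\to X$. Then $M$ is a surface. Take $p$ and $p^M$ for the triple
$(xy,x,y)$. The maps $p^M$ and $p\circ g$ are homotopic, so
$|\deg p^M|=\deg p$. Since $\C(xy,x)=\C(x,y)$, we have $D=5^5\deg p$.

We compute the degree of the meromorphic map
$(\iota(xy),\iota(x)):M\dashrightarrow\mathbb P^1\times\mathbb P^1$ in two ways.
By Step 3 it is $5^5\,|\deg p^M|=D$. By Step 4 the map equals $(xy,x)\circ h$,
which has degree $D\deg h$. Hence $\deg h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Choose a number field $k\subset\C$ over which $Y$ is defined and has a rational
point. Put $K=k(Y)$. Let $x_0,\dots,x_n$ be coordinates on an affine neighborhood
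of that point, vanishing at the point. Apply Theorem \ref{rigid}, with $\tau$ the
inclusion of $k$ in $\C$.
\end{proof}

\section{Failure of holomorphic convexity}\label{convex}

\subsection{The starting surface}

We use the following result.

\begin{theorem}[\cite{oai}]\label{openai}
There are a smooth complex projective surface $Y$ and a connected nodal curve
$Z\subset Y$, with smooth rational components, such that $\pi_1(Z)$ has infinite
image in $\pihat(Y)$.
\end{theorem}

Theorem 1.1 of \cite{oai} records only that the image in $\pi_1(Y)$ is infinite.
The proof there detects this in a pro-$2$ group, by a weighted
Golod--Shafarevich inequality (see the outline in \cite[Section 1.3]{oai}). This
gives the profinite statement above, which is the form we need.

The pair $(Y,Z)$ is a fiber of a family defined over $\Qbar$. After shrinking the
base, the family is smooth and projective, $Z$ extends to a relative simple
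normal crossing divisor, and the family of pairs is topologically locally
trivial. Passing to the fiber over a $\Qbar$-point, we may assume that $Y$ and
$Z$ are defined over a number field $k\subset\C$. Put $K=k(Y)$.

The property in Theorem \ref{openai} concerns \'etale fundamental groups. So it
holds for the base change $(Y_\sigma,Z_\sigma)$ along every embedding
$\sigma:k\to\C$.

\subsection{Keeping the curve away from the branch locus}

Choose a line bundle $\mathcal L$ on $Y$ over $k$ such that $\mathcal L$ and
$\mathcal L(-Z)$ are very ample. Let $w$ be a section of $\mathcal L$ whose zero
divisor meets $Z$ transversally at smooth points of $Z$. Let $z$ be the canonical
section of $\mathcal O(Z)$, and let $t_0,\dots,t_n$ be a basis of
$H^0(Y,\mathcal L(-Z))$. Put
$$
x_i\,=\,z\,t_i/w\ \in K .
$$
These functions generate $K$ over $k$, because their ratios do.

Let $Y'\to Y$ be the blow-up of the points of $Z\cap\{w=0\}$, and let
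$Z'\cong Z$ be the strict transform of $Z$. At each of these points $z$ and $w$
are local coordinates, and $Z'$ meets the exceptional curve where $z/w=0$. So
every $x_i$ is regular near $Z'$ and vanishes on $Z'$. In particular the $x_i$
generate a proper ideal of $k[x_0,\dots,x_n]$.

We apply Sections \ref{fields} and \ref{kummer} to these elements $x_i$. This
gives a ring $R$, a finite set $E\subset R^\times$, and surfaces $X_\sigma$.

\begin{lemma}\label{survive}
For every embedding $\sigma:k\to\C$, neither $X_\sigma^{\alg}$ nor $\til X_\sigma$
is holomorphically convex.
\end{lemma}

\begin{proof}
A unit of $R$ is a quotient of two polynomials in the $x_i$ with nonzero constant
terms. So there is a Zariski open set $V\subset Y'_\sigma$, containing
$Z'_\sigma$, on which all $e\in E$ are regular and nowhere zero. The
normalization $V_1$ of $V$ in the field \eqref{X} is therefore finite \'etale
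over $V$. We may choose the model $X_\sigma$ to be a smooth compactification of
$V_1$ with a morphism to $Y'_\sigma$.

Let $Z_1\subset V_1$ be a connected component of the preimage of $Z'_\sigma$. It
is a finite \'etale cover of $Z'_\sigma$. So its components are smooth rational
curves, and $\pi_1(Z_1)$ has finite index in $\pi_1(Z'_\sigma)$. Hence
$\pi_1(Z_1)$ has infinite image in $\pihat(Y'_\sigma)=\pihat(Y_\sigma)$. It must
then have infinite image in $\pihat(X_\sigma)$. Apply Lemma \ref{nori}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $X=X_\tau$ be any one of the surfaces just constructed, and put
$G=\pi_1(X)$. Let $M$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $\pi_1(M)\cong G$, then $M^{\alg}$ is not holomorphically convex.
\item If $M$ is homotopy equivalent to $X$, then $\til M$ is not holomorphically
convex.
\end{enumerate}
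\end{theorem}

\begin{proof}
In both cases Theorem \ref{rigid} gives a dominant meromorphic map
$h:M\dashrightarrow X_\sigma$, for some $\sigma$.

In case (1) we have
$$
\pihat(M)\,\cong\,\pihat(X_\tau)\,\cong\,\pihat(X_\sigma).
$$
If $M^{\alg}$ were holomorphically convex, then $X_\sigma^{\alg}$ would be too,
by Proposition \ref{descent}(2). This contradicts Lemma \ref{survive}.

In case (2) the map $h$ is bimeromorphic, so $h_*$ is an isomorphism. We conclude
in the same way from Proposition \ref{descent}(1).
\end{proof}

\begin{cor}\label{hopf}
Put $G_\tau=\pi_1(X_\tau)$.
\begin{enumerate}
\item If $G_\tau$ is holomorphically convex, then the kernel of
$G_\tau\to\widehat G_\tau$ is infinite.
\item If all the groups $G_\tau$ are holomorphically convex, then one of them has
an endomorphism with infinite kernel and image of finite index.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\pi_1(M)\cong G_\tau$, where $M$ is projective and $\til M$ is
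holomorphically convex. Let $h:M\dashrightarrow X_\sigma$ be the map given by
Theorem \ref{rigid}. By Proposition \ref{descent} and Lemma \ref{survive}, the
homomorphism
$$
h_*:G_\tau\longrightarrow G_\sigma
$$
has infinite kernel and image of finite index. By Proposition \ref{descent}(2),
this kernel has finite image in $\widehat G_\tau$. This proves (1).

Under the hypothesis of (2), we obtain such a homomorphism out of every $G_\tau$.
There are only finitely many embeddings $\tau$, so some of these homomorphisms
form a cycle. Their composite is the required endomorphism.
\end{proof}

\begin{rmk}
The construction leaves much freedom. Any surface as in Theorem \ref{openai} may
be used, and so may any $\Sigma$ as in Proposition \ref{presentation}. To
conclude that $\mathcal{HC}\ne\mathcal P$, it would suffice to find one choice for
which one of the groups $G_\tau$ is residually finite.
\end{rmk}

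\end{document}
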